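\documentclass[a4paper, 12pt, oneside]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{mathptmx}
\usepackage{amssymb, amsmath}
\usepackage[DIV=10]{typearea}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\id}{\operatorname{Id}}
\newcommand{\Iso}{\operatorname{Iso}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Groupoid rigidity for graph $C^*$-algebras]{A short proof of groupoid rigidity for graph $C^*$-algebras with generalised gauge actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

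\begin{abstract}
By a theorem of Carlsen and Rout, equivariant diagonal-preserving isomorphism of graph $C^*$-algebras with generalised gauge actions is equivalent to cocycle-preserving isomorphism of the graph groupoids. We give a short proof, for all countable graphs and all real weights, that uses neither a Weyl groupoid nor homotopy of unitaries. The groupoid isomorphism is obtained by selecting arrows at which the images of the edge generators do not vanish, and changing the selection at one point for each cycle without an exit.
\end{abstract}

\maketitle

\section{Introduction}

Kumjian \cite{Kum} and Renault \cite{Ren2008} showed how to recover a principal, respectively topologically principal, \'etale groupoid from its reduced $C^*$-algebra and the diagonal subalgebra. This is one of the ingredients in the work of Matsumoto and Matui \cite{MM} on Cuntz--Krieger algebras and flow equivalence. The groupoid of a directed graph fails to be topologically principal as soon as the graph has a cycle without an exit. To cover this case, Brownlowe, Carlsen and Whittaker \cite[Section 4]{BCW} built an \emph{extended Weyl groupoid} out of the normalisers of the diagonal, using homotopy classes of unitaries to distinguish arrows at isolated points, and proved that it is isomorphic to the graph groupoid.

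Carlsen and Rout \cite[Theorem 3.1]{CR} then proved that two graph $C^*$-algebras admit a diagonal-preserving isomorphism intertwining given generalised gauge actions precisely when the groupoids admit an isomorphism intertwining the corresponding cocycles. From this they derived $C^*$-algebraic characterisations of eventual conjugacy and of two-sided conjugacy \cite[Sections 4 and 5]{CR}. Their proof follows the action through the construction of \cite{BCW}, and most of the work lies in that construction. Carlsen, Ruiz, Sims and Tomforde \cite[Theorem 6.2]{CRST} later obtained a much more general result for graded groupoids, by means of an extended Weyl groupoid defined from the unitary groups of the fibres of a relative commutant. Every proof of the theorem that we know of passes through one of these two constructions.

In this paper we prove the theorem (Theorem~\ref{thm:main}) directly. Given a $C^*$-isomorphism $\Psi$, we do not look for a canonical image of each arrow. We choose the images of the generating arrows $(x,1,\sigma(x))$ continuously, but otherwise arbitrarily, from the sets on which the functions $\Psi(s_e)$ are nonzero. There are no relations to check, so any such choice gives a cocycle-preserving homomorphism, and $\Psi^{-1}$ gives one in the opposite direction. The existence of the second homomorphism forces the first to be bijective, except possibly on the isotropy that comes from cycles without exits. There it is enough to change a single value for each cycle. The only results we import are the groupoid model of a graph $C^*$-algebra and the description of the elements of a reduced groupoid $C^*$-algebra as functions. The price is that the isomorphism depends on choices, and that the method is specific to graphs. The stabilised theorem \cite[Theorem 3.3]{CR} follows as well (Theorem~\ref{thm:stable}).

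The closest earlier work concerns the case without weights. Arklint, Eilers and Ruiz \cite{AER} and Carlsen and Winger \cite[Theorem 4.2]{CW} showed that an orbit equivalence preserving isolated eventually periodic points yields an isomorphism of graph groupoids, and Lemma~\ref{lem:repair} is a version of this with weights. The idea of making choices along isolated periodic orbits appears in \cite{CW}, which builds on \cite[Proposition 4.5]{CEOR}. In \cite{CW} the isomorphism is defined separately on and off the isolated eventually periodic points, so that continuity needs its own argument, whereas our homomorphisms are continuous by construction. Lemma~\ref{lem:extend} is the familiar way of extending a function to a cocycle (cf.\ \cite[Proposition 3.4]{MM} and \cite[Section 8]{CRST}), and Lemma~\ref{lem:nonisolated} rests on the same observation as \cite[Lemma 4.4]{CW}. Locating the support of $\Psi(s_e)$ by multiplying by diagonal elements is a standard device from \cite{Kum,Ren2008}, and the corners at isolated points are already used in \cite[Section 4]{BCW}. We prove what we need of all of these. Our contribution is the combination of an arbitrary selection with a one-point correction, which makes the reconstruction of the groupoid unnecessary.

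\section{Definitions and notation}

We follow the conventions of \cite{BCW} and \cite{CR}. In particular $0\in\N$, and an isomorphism of topological groupoids is required to be a homeomorphism.

\subsection{Graphs and boundary paths}

A graph $E=(E^0,E^1,r,s)$ has countably many vertices and edges, and no other restriction is placed on it. A path is a vertex, or a finite or infinite sequence of edges $x_1x_2\cdots$ with $r(x_i)=s(x_{i+1})$. We write $|x|$ for its length and $E^*$ for the set of finite paths. The set $\partial E$ of \emph{boundary paths} consists of the infinite paths and of the finite paths that end at a vertex emitting no edges or infinitely many edges.

For $\mu\in E^*$, let $Z(\mu)$ be the set of boundary paths that begin with $\mu$. The sets $Z(\mu)\setminus\bigcup_{e\in J}Z(\mu e)$, where $J$ is a finite set of edges with source $r(\mu)$, form a basis of compact open sets for a Hausdorff topology on $\partial E$ \cite[Theorems 2.1 and 2.2]{Web}. At an infinite path $x$, the sets $Z(x_1\cdots x_n)$ form a neighbourhood basis.

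Put $\partial E^{\ge n}=\{x\in\partial E:|x|\ge n\}$, so that $\partial E^{\ge1}$ is the disjoint union of the sets $Z(e)$, $e\in E^1$. The shift $\sigma:\partial E^{\ge1}\to\partial E$ deletes the first edge, and maps $Z(e)$ homeomorphically onto $Z(r(e))$. It therefore sends isolated points to isolated points. We call $x$ \emph{periodic} if $\sigma^p(x)=x$ for some $p\ge1$.

\subsection{Graph groupoids and their cocycles}

For $\mu,\nu\in E^*$ with $r(\mu)=r(\nu)$, put
\[
Z(\mu,\nu)=\{(\mu z,|\mu|-|\nu|,\nu z):z\in Z(r(\mu))\}.
\]
The groupoid $\G_E$ is the union of these sets, with product $(x,m,y)(y,n,z)=(x,m+n,z)$. Each $Z(\mu,\nu)$ is open and is homeomorphic to $Z(r(\mu))$ through the parameter $z$. We identify $x\in\partial E$ with the unit $(x,0,x)$, so that $r(x,n,y)=x$ and $s(x,n,y)=y$. The groupoid $\G_E$ is locally compact and Hausdorff, and it is \'etale, meaning that $r,s:\G_E\to\partial E$ are local homeomorphisms \cite[Section 2.3]{BCW}.

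The isotropy group $\Iso(x)=\{\eta\in\G_E:r(\eta)=s(\eta)=x\}$ embeds in $\Z$, so it is trivial or infinite cyclic. It is nontrivial exactly when some $\sigma^n(x)$ is periodic. If $x$ is periodic with least period $p$, then $(x,p,x)$ generates $\Iso(x)$.

Given weights $k:E^1\to\RR$, let $k(\mu)$ be the sum of the weights of the edges of $\mu$. The cocycle $c_k:\G_E\to\RR$ is the homomorphism that takes the value $k(\mu)-k(\nu)$ on $Z(\mu,\nu)$.

\subsection{Graph $C^*$-algebras as algebras of functions}

Let $p_v$ ($v\in E^0$) and $s_e$ ($e\in E^1$) be the Cuntz--Krieger generators of $C^*(E)$. The elements $s_\mu s_\nu^*$ span a dense subspace of $C^*(E)$, and the \emph{diagonal} $\D(E)$ is the closed span of the projections $s_\mu s_\mu^*$. The \emph{generalised gauge action} $\gamma^{E,k}$ of $\RR$ fixes each $p_v$ and satisfies $\gamma^{E,k}_t(s_e)=e^{itk(e)}s_e$.

We use two standard results.
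\begin{enumerate}
\item[(a)] There is a $*$-isomorphism $C^*(E)\to C^*_r(\G_E)$ that sends $s_\mu s_\nu^*$ to $1_{Z(\mu,\nu)}$ and $\D(E)$ onto $C_0(\partial E)$ (see \cite[Proposition 2.2]{BCW} and the paragraph before it, and cf.\ \cite[Proposition 4.1]{KPRR}).
\item[(b)] The identity map of $C_c(\G_E)$ extends to an injective contractive linear map $C^*_r(\G_E)\to C_0(\G_E)$, under which the product and the involution are given by the same formulas as in $C_c(\G_E)$ \cite[Proposition II.4.2]{Ren}.
\end{enumerate}
We accordingly regard the elements of $C^*(E)$ as continuous functions on $\G_E$. For $a\in C^*(E)$, $f\in C_0(\partial E)$, $\eta\in\G_E$ and $x\in\partial E$ we then have
\begin{equation}\label{eq:products}
\begin{gathered}
(fa)(\eta)=f(r(\eta))\,a(\eta),\qquad (af)(\eta)=a(\eta)\,f(s(\eta)),\\
(aa^*)(x)=\sum_{r(\xi)=x}|a(\xi)|^2.
\end{gathered}
\end{equation}
Moreover,
\begin{equation}\label{eq:action}
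\gamma^{E,k}_t(a)(\eta)=e^{itc_k(\eta)}a(\eta)\qquad(t\in\RR),
\end{equation}
since this holds for $a=s_\mu s_\nu^*$ and both sides are linear and continuous in $a$.

\section{From isomorphisms of graph $C^*$-algebras to isomorphisms of graph groupoids}

We first prove the theorem of Carlsen and Rout, and then deduce its stabilised form.

\begin{theorem}[{\cite[Theorem 3.1]{CR}}]\label{thm:main}
For graphs $E$ and $F$ with weights $k:E^1\to\RR$ and $l:F^1\to\RR$, each of the following conditions implies the other.
\begin{enumerate}
\item[(1)] Some isomorphism $\Phi:\G_E\to\G_F$ satisfies $c_l\circ\Phi=c_k$.
\item[(2)] Some $*$-isomorphism $\Psi:C^*(E)\to C^*(F)$ maps $\D(E)$ onto $\D(F)$ and satisfies $\gamma^{F,l}_t\circ\Psi=\Psi\circ\gamma^{E,k}_t$ for all $t\in\RR$.
\end{enumerate}
\end{theorem}

The proof uses three lemmas about groupoids, in which $h:\partial E\to\partial F$ is a fixed homeomorphism. By a \emph{lift} of $h$ we mean a continuous homomorphism $\Phi:\G_E\to\G_F$ that agrees with $h$ on units and satisfies $c_l\circ\Phi=c_k$. Lifts of $h^{-1}$ are defined in the same way.

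\begin{lemma}\label{lem:extend}
Suppose that $\theta:\partial E^{\ge1}\to\G_F$ is continuous and that, for all $x\in\partial E^{\ge1}$,
\begin{equation}\label{eq:theta}
r(\theta(x))=h(x),\qquad s(\theta(x))=h(\sigma(x)),\qquad c_l(\theta(x))=k(x_1).
\end{equation}
Then $h$ has a lift $\Phi$ with $\Phi(x,1,\sigma(x))=\theta(x)$ for all $x\in\partial E^{\ge1}$.
\end{lemma}

\begin{proof}
Put $\theta_0=h$, and $\theta_m(x)=\theta(x)\theta(\sigma(x))\cdots\theta(\sigma^{m-1}(x))$ for $m\ge1$ and $x\in\partial E^{\ge m}$. Define
\[
\Phi(x,m-n,y)=\theta_m(x)\theta_n(y)^{-1}\qquad\text{when }\sigma^m(x)=\sigma^n(y).
\]
Replacing $(m,n)$ by $(m+j,n+j)$ multiplies both $\theta_m(x)$ and $\theta_n(y)$ on the right by $\theta_j(\sigma^m(x))$, so $\Phi$ is well defined. Any two composable arrows can be written as $(x,m-n,y)$ and $(y,n-q,z)$ with $\sigma^m(x)=\sigma^n(y)=\sigma^q(z)$, so $\Phi$ is a homomorphism. On $Z(\mu,\nu)$ we may take $m=|\mu|$ and $n=|\nu|$, which shows that $\Phi$ is continuous there and that $c_l\circ\Phi$ equals $k(\mu)-k(\nu)$ there.
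\end{proof}

\begin{lemma}\label{lem:nonisolated}
Let $\Phi$ be a lift of $h$ and $\Phi'$ a lift of $h^{-1}$. If $x\in\partial E$ is not isolated, then $\Phi$ maps $\Iso(x)$ bijectively onto $\Iso(h(x))$.
\end{lemma}

\begin{proof}
The map $\omega(\eta)=\eta^{-1}\Phi'(\Phi(\eta))$ is continuous on $\G_E$, and $\omega(\eta)\in\Iso(s(\eta))$. Fix $\eta\in\Iso(x)$ and choose $Z(\mu,\nu)$ containing $\omega(\eta)$. Then $U=s(\omega^{-1}(Z(\mu,\nu)))$ is an open neighbourhood of $x$, and each of its points has the form $\mu z=\nu z$. If $|\mu|>|\nu|$, this equation forces $\mu=\nu\tau$ for a path $\tau$, and $z=\tau\tau\cdots$. Then $U=\{x\}$, contrary to assumption. The case $|\mu|<|\nu|$ is excluded in the same way, so $\omega(\eta)=(x,0,x)$. Thus $\Phi'\circ\Phi$ is the identity on $\Iso(x)$. By symmetry, $\Phi\circ\Phi'$ is the identity on $\Iso(h(x))$.
\end{proof}

\begin{lemma}\label{lem:repair}
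Suppose that $h$ and $h^{-1}$ have lifts and that, for each isolated $x\in\partial E$, the group $\Iso(x)$ is trivial if and only if $\Iso(h(x))$ is trivial. Then some lift of $h$ is an isomorphism.
\end{lemma}

\begin{proof}
Let $\Phi_0$ and $\Phi'$ be lifts of $h$ and $h^{-1}$, and put $\theta(x)=\Phi_0(x,1,\sigma(x))$. The isolated periodic points of $\partial E$ fall into disjoint finite $\sigma$-orbits. Let $R$ contain one point from each of them. We shall change $\theta$ on $R$.

Let $x\in R$ have least period $p$, and put $\eta_x=(x,p,x)$. Since $\Phi_0$ and $\Phi'$ both preserve the cocycles,
\[
c_l(\Iso(h(x)))=c_k(\Iso(x))=c_k(\eta_x)\Z.
\]
By hypothesis $\Iso(h(x))$ is infinite cyclic, and $c_l$ must send its two generators to $\pm c_k(\eta_x)$. Choose a generator $\zeta_x$ with $c_l(\zeta_x)=c_k(\eta_x)$, and replace $\theta(x)$ by $\zeta_x\Phi_0(\eta_x)^{-1}\theta(x)$.

The modified $\theta$ still satisfies \eqref{eq:theta}. To see that it is continuous, let $x\in R$ be as above. As $x$ is isolated, $Z(x_1\cdots x_{np})=\{x\}$ for some $n\ge1$. Applying $\sigma^{np}$ gives $Z(s(x_1))=\{x\}$, and hence $Z(x_1)=\{x\}$. So each of the open sets $Z(e)$ either misses $R$ or is a single point, and $\theta$ is continuous on it in both cases.

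Let $\Phi$ be the lift that Lemma~\ref{lem:extend} gives for the modified $\theta$. For $x\in R$, only the first factor of $\theta(x)\cdots\theta(\sigma^{p-1}(x))$ has changed, so $\Phi(\eta_x)=\zeta_x$. Thus $\Phi:\Iso(x)\to\Iso(h(x))$ is bijective for $x\in R$. It is then bijective for every isolated $x$ with nontrivial isotropy, because some $\sigma^n(x)$ lies in $R$ and we can conjugate by $(x,n,\sigma^n(x))$. It is bijective for the remaining isolated points by hypothesis, and for all other points by Lemma~\ref{lem:nonisolated}.

A homomorphism that is injective on units and on isotropy groups is injective, so $\Phi$ is injective. If $\zeta\in\G_F$, then $\Phi(\Phi'(\zeta))^{-1}\zeta$ lies in $\Iso(s(\zeta))$, so it equals $\Phi(\xi)$ for some $\xi\in\Iso(h^{-1}(s(\zeta)))$. Then $\zeta=\Phi(\Phi'(\zeta)\xi)$, so $\Phi$ is surjective. Finally, $\Phi$ is continuous, $s\circ\Phi=h\circ s$, and both source maps are local homeomorphisms. Hence $\Phi$ is a local homeomorphism, and therefore a homeomorphism.
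\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(1) $\implies$ (2): The map $a\mapsto a\circ\Phi^{-1}$ is a $*$-isomorphism of reduced groupoid $C^*$-algebras that carries $C_0(\partial E)$ onto $C_0(\partial F)$. It is equivariant by \eqref{eq:action}.

(2) $\implies$ (1): By Gelfand duality there is a homeomorphism $h:\partial E\to\partial F$ such that $\Psi(1_U)=1_{h(U)}$ for every compact open $U\subseteq\partial E$. We verify the hypotheses of Lemma~\ref{lem:repair}.

Fix $e\in E^1$, put $a=\Psi(s_e)$, and let $W$ be the open set $\{\eta\in\G_F:a(\eta)\ne0\}$. Since $aa^*=1_{h(Z(e))}$, formula \eqref{eq:products} gives $r(W)=h(Z(e))$. As $r$ is a local homeomorphism, $Z(e)$ is covered by compact open subsets $U$ on which there is a continuous map $\theta_U:U\to W$ with $r\circ\theta_U=h|_U$. Passing to a finite subcover and making it disjoint, we get a continuous map $\theta:Z(e)\to W$ with $r(\theta(x))=h(x)$.

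The other two conditions in \eqref{eq:theta} now hold automatically. Let $x\in Z(e)$ and $\eta=\theta(x)$. For each compact open $U$ with $x\in U\subseteq Z(e)$ we have $1_Us_e=s_e1_{\sigma(U)}$, and hence
\[
1_{h(U)}\,a=a\,1_{h(\sigma(U))}.
\]
Evaluating at $\eta$ gives $s(\eta)\in h(\sigma(U))$. Since $U$ can be taken arbitrarily small, $s(\eta)=h(\sigma(x))$. Evaluating $\gamma^{F,l}_t(a)=e^{itk(e)}a$ at $\eta$ gives $e^{itc_l(\eta)}=e^{itk(e)}$ for all $t$, by \eqref{eq:action}, so $c_l(\eta)=k(e)$.

Taking all edges $e$ together, we obtain a map $\theta$ as in Lemma~\ref{lem:extend}, so $h$ has a lift. The same argument applied to $\Psi^{-1}$ shows that $h^{-1}$ has a lift.

Finally, let $x\in\partial E$ be isolated and put $q=1_{\{x\}}$. By \eqref{eq:products}, the elements of $qC^*(E)q$ vanish outside $\Iso(x)$. Each $\eta\in\Iso(x)$ is isolated in the \'etale groupoid $\G_E$, so $1_{\{\eta\}}\in qC^*(E)q$. Hence $\Iso(x)$ is trivial if and only if $qC^*(E)q=\CC q$. The same holds for $h(x)$ and $\Psi(q)=1_{\{h(x)\}}$, so $\Iso(x)$ is trivial if and only if $\Iso(h(x))$ is trivial. Lemma~\ref{lem:repair} now gives (1).
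\end{proof}

\begin{remark}
The correction in Lemma~\ref{lem:repair} cannot be left out. Let $E=F$ consist of one vertex and one edge $e$ of weight $0$. Then $\G_E=\Z$, $C^*(E)=C(\TT)$ and $\D(E)=\CC1$, and the function on $\G_E$ attached to an element of $C(\TT)$ is its sequence of Fourier coefficients. Composition with $u(z)=(2z-1)/(2-z)$ is an automorphism $\Psi$ as in (2), and $\Psi(s_e)=u$ has nonzero $n$th coefficient for every $n\ge0$. So the uncorrected lift can be multiplication by any $n\ge0$.
\end{remark}

We end with the stabilised theorem, which we deduce from Theorem~\ref{thm:main} much as in \cite{CR}. Let $\K$ be the algebra of compact operators on $\ell^2(\N)$ and $\mathcal{C}$ its diagonal subalgebra. The graph $SE$ is formed from $E$ by adding, for each $v\in E^0$, a chain $\cdots e_{2,v}e_{1,v}$ of new edges through new vertices that ends at $v$. Let $\bar k$ be the extension of $k$ that gives the new edges weight $0$.

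\begin{theorem}[{\cite[Theorem 3.3]{CR}}]\label{thm:stable}
For graphs $E$ and $F$ with weights $k:E^1\to\RR$ and $l:F^1\to\RR$, each of the following conditions implies the other.
\begin{enumerate}
\item[(A)] Some isomorphism $\Phi:\G_{SE}\to\G_{SF}$ satisfies $c_{\bar l}\circ\Phi=c_{\bar k}$.
\item[(B)] Some $*$-isomorphism $\Psi:C^*(E)\otimes\K\to C^*(F)\otimes\K$ maps $\D(E)\otimes\mathcal{C}$ onto $\D(F)\otimes\mathcal{C}$ and intertwines $\gamma^{E,k}_t\otimes\id$ with $\gamma^{F,l}_t\otimes\id$ for all $t\in\RR$.
\end{enumerate}
\end{theorem}

\begin{proof}
Each boundary path of $SE$ is $x^{(i)}=e_{i,v}\cdots e_{1,v}x$ for a unique $x\in\partial E$ and $i\in\N$, where $v$ is the initial vertex of $x$. Regard $\N\times\N$ as the discrete groupoid of the full equivalence relation on $\N$. The map
\[
((x,n,y),(i,j))\mapsto(x^{(i)},\,n+i-j,\,y^{(j)})
\]
is an isomorphism $\G_E\times(\N\times\N)\to\G_{SE}$ (cf.\ \cite[Lemma 4.1]{CRS}), under which $c_{\bar k}$ becomes $(\eta,(i,j))\mapsto c_k(\eta)$. Since $C^*_r(\G_E\times(\N\times\N))=C^*_r(\G_E)\otimes\K$, it induces a $*$-isomorphism $C^*(E)\otimes\K\to C^*(SE)$. This carries $\D(E)\otimes\mathcal{C}$ onto $\D(SE)$ and, by \eqref{eq:action}, intertwines $\gamma^{E,k}\otimes\id$ with $\gamma^{SE,\bar k}$. The same holds for $F$, so the result is Theorem~\ref{thm:main} for $(SE,\bar k)$ and $(SF,\bar l)$.
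\end{proof}

\end{document}
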